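\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\lQ}{\lambda_{\mathbb{Q}}}
\newcommand{\sd}{\Sigma\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\covol}{covol}

\title[One-bit quantization with the canonical dual]{Near-exponential accuracy for one-bit quantization of harmonic frame expansions with the canonical dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector in $\R^k$ is expanded in a harmonic frame of $m$ elements, each coefficient is replaced by a sign, and the vector is reconstructed with the canonical dual frame. The known error bounds for this problem are polynomial in $m$; all faster rates have required a different dual. We show that the signs can be chosen so that the error is at most $\exp(-\lambda/\mathrm{polylog}\,m)$, once the redundancy $\lambda=m/k$ exceeds a power of $\log m$. No choice does better than order $2^{-\lambda}$ in the worst case. The result holds for the standard harmonic frames without constant term for every large $m$, and for arbitrary nonzero frequencies when $m$ is prime. More generally, we determine the optimal exponent up to logarithmic factors for every central frame of every finite group. It is an arithmetic redundancy, defined by the Galois orbits of the frequencies, and it can be much smaller than $\lambda$. The main step is a covolume estimate for the lattices attached to random subframes.

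\smallskip\noindent
Keywords: quantization, harmonic frames, canonical dual, Sigma-Delta, geometry of numbers.

\noindent
2020 Math Subject Classification: 42C15, 94A12, 11H06, 11K38
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main problem}
We study how accurately a vector can be stored with one bit per frame coefficient when the decoder is fixed in advance. Let $E$ be a real $m\times k$ matrix with $E^TE=I$, so that its rows $e_j$ form a Parseval frame for $\R^k$ of redundancy $\lambda:=m/k$. A signal $x$ has frame coefficients $y=Ex$ and is recovered as $x=E^Ty$. The decoder $E^T$ is the \emph{canonical dual}. It is the least squares decoder, and no other left inverse of $E$ amplifies white noise less.

Fix an amplitude $\mu\in(0,1)$, and let $\A_L$ consist of $L$ equally spaced levels from $-1$ to $1$. The quantity of interest is
\[
\D_L(E):=\sup_{\|y\|_\infty\le\mu}\ \min_{q\in\A_L^m}\|E^T(y-q)\|_2 .
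\]
For $y=Ex$, the norm on the right is the reconstruction error $\|x-E^Tq\|_2$. Since there are at most $L^m$ reconstructions, comparing volumes in the ball $\|x\|_2\le\mu$ gives
\begin{equation}\label{eq:trivial}
\D_L(E)\ge\mu L^{-\lambda}.
\end{equation}

We ask how close one can come to \eqref{eq:trivial}, especially for $L=2$, when $E$ is a \emph{harmonic frame}. This means that the range of $E$ consists of the real sequences on $\Z_m$ with spectrum in a given symmetric set $S$ of $k$ frequencies. Canonical reconstruction is then ideal filtering. The case $S=\{\pm1\}$ is the roots-of-unity frame for $\R^2$, and there the question is how well the sums $\sum_j\pm e^{2\pi ij/m}$ approximate an arbitrary point of a disc.

\subsection{Earlier work}

\subsubsection{Sigma-Delta quantization with the canonical dual}
For bandlimited functions on the line, one-bit $\sd$ schemes followed by a low-pass filter attain every polynomial rate in $\lambda$ \cite{DD}, and even exponential accuracy \cite{Gun,DGK}. These schemes pass the error made at each sample on to later samples. A finite frame has a last sample, and what is left there remains as a boundary term.

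Benedetto, Powell and Y{\i}lmaz \cite{BPY1,BPY2} introduced $\sd$ quantization for finite frames. In fixed dimension they obtained relative errors of order $m^{-1}$ for harmonic frames, and of order $m^{-2}$ in favorable cases. Lammers, Powell and Y{\i}lmaz \cite{LPY} showed that with the canonical dual, schemes of higher order do not in general deliver the corresponding higher rates. Polynomial bounds have since been obtained on the circle \cite{GKK}, on the torus \cite{KL}, and on graphs \cite{MV}. We know of no super-polynomial bound on $\D_2(E)$ in the literature for any family of harmonic frames.

\subsubsection{Other duals and other frames}
Faster rates have come from changing the decoder or the frame. Sobolev duals give every polynomial rate \cite{BLPY}. Krahmer, Saab and Ward \cite{KSW} used them to reach root-exponential accuracy $e^{-c\sqrt\lambda}$ for harmonic frames. They also built special frames whose canonical dual is a Sobolev dual. Krahmer, Saab and Y{\i}lmaz \cite{KSY} proved root-exponential accuracy for sub-Gaussian frames with Sobolev duals. Chou and G\"unt\"urk \cite{CG1,CG2} then obtained exponential accuracy for Gaussian and harmonic frames with beta duals. These duals give the bits geometrically decreasing weights, as in a positional number system. The canonical dual of a harmonic frame gives all bits the same weight, so high accuracy has to come entirely from cancellation.

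\subsubsection{Signed sums}
For random vectors with a continuous distribution, such cancellation can be established by averaging over the vectors; see, e.g., \cite{TMR}. For a fixed frame, the pigeonhole principle gives exponentially small combinations with coefficients in $\{0,\pm1\}$; see \cite{Mye} for small sums of roots of unity. It does not give a combination close to a prescribed point, and there need not be one. If $4$ divides $m$ and $S=\{\pm m/4\}$, then all reconstructions lie in a lattice of mesh about $m^{-1/2}$, although $\lambda=m/2$. Any positive result must therefore use the arithmetic of the frequencies.

\subsection{Contributions}
Our first result says that for the usual harmonic frames, the canonical dual permits the best possible exponent up to a logarithmic factor. It is a special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:I}
Let $E$ be a harmonic frame with $m\ge m_0(\mu)$ and $\lambda\ge\log^{29}m$. Suppose either that $S=\{\pm1,\dots,\pm k/2\}$, or that $m$ is prime and $S$ is any symmetric set of nonzero frequencies. Then
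\[
\D_2(E)\le\exp\big(-\lambda/\log^{27}m\big).
\]
\end{theorem}

In particular, for all large $m$, every complex number of modulus at most $m/4$ lies within $\exp(-m/\log^{28}m)$ of a sum $\sum_{j=1}^m\pm e^{2\pi ij/m}$.

Our second result identifies the quantity that governs the error in general. It applies to the central frames of any finite group, which include all harmonic frames. In Section~\ref{sec:group} we attach to such a frame an \emph{arithmetic redundancy} $\lQ\le\lambda$. For a harmonic frame with $k_d$ frequencies of additive order $d$,
\[
\lQ=\min_{d\mid m,\ k_d>0}\varphi(d)/k_d ,
\]
where $\varphi$ is Euler's function. Proposition~\ref{prop:lower} and Theorem~\ref{thm:main} give the following.

\begin{theorem}\label{thm:II}
Let $E$ be a central group frame with $m\ge m_0(\mu)$ and $\lQ\ge\log^{28}m$. Then
\[
\exp\big(-2\lQ\log m\big)\le\D_2(E)\le\exp\big(-\lQ/\log^{26}m\big).
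\]
\end{theorem}

For low-pass signals on a two-dimensional discrete torus of prime side, $\lQ$ is of order $\sqrt\lambda$. So root-exponential accuracy is optimal there, up to logarithms, while on the circle it is far from optimal.

For finer alphabets the logarithms move from the exponent to the base. Theorem~\ref{thm:fine} gives $\D_L(E)\le\sqrt{2k}\,(C\log^{3/2}m/L)^{\lQ}$, with $C$ depending only on $\mu$, once $L\geq 2C\log^{3/2}m$.

The proof of the upper bound in Theorem~\ref{thm:II} has three parts.
\begin{enumerate}[(I)]
\item The obstructions to quantization are integer vectors close to the range of $E$, and we measure them by covolumes. For the whole frame they are excluded by symmetry, through the uniqueness of the canonical filtration of a lattice \cite{Stu,Gra}. The main new step, Proposition~\ref{prop:key}, lets us exclude them for sparse random subframes, which have no symmetry. The sampling argument around it is modeled on the packing of polymatroid bases in \cite{CCV}.
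\item The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS} turns the covolume bounds into counting bounds. Fourier inversion then gives signed sums near any very small target. This use of Fourier inversion follows \cite{ALM,KLP,HR}, and the use of many disjoint subsystems is as in \cite{ALM}.
\item General targets are reached by the digit-by-digit rounding of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.
\end{enumerate}

\begin{remark}
These are existence theorems, and we do not have an efficient algorithm that finds the signs. We have not optimized the powers of $\log m$. We do not know whether the logarithmic loss in Theorem~\ref{thm:I} can be removed for prime $m$.
\end{remark}

\subsection{Organization}
Section~\ref{sec:group} defines group frames and their arithmetic redundancy, and proves the lower bound. Section~\ref{sec:tools} collects the tools we need from the geometry of numbers and from probability. Section~\ref{sec:main} proves the upper bounds. Logarithms are natural unless a base is shown, and $C_1,C_2,\dots$ are positive absolute constants.

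\section{Group frames}\label{sec:group}

\subsection{Arithmetic redundancy}
Let $\Gamma$ be a group of order $m\ge2$. We index coordinates by $\Gamma$, which acts on $\R^\Gamma$ by the translations $(\tau_gv)_j=v_{g^{-1}j}$. For an irreducible complex character $\chi$, put
\[
P_\chi=\frac{\chi(1)}{m}\sum_{g\in\Gamma}\overline{\chi(g)}\,\tau_g .
\]
These are mutually orthogonal projections of rank $\chi(1)^2$. They commute with the translations and sum to the identity. The Galois group of $\mathbb{Q}(e^{2\pi i/m})$ permutes the irreducible characters.

\begin{definition}
Let $S$ be a nonempty set of irreducible characters that is closed under complex conjugation. Let $P=\sum_{\chi\in S}P_\chi$, and let $k$ be its rank. A real $m\times k$ matrix $E$ with $E^TE=I$ and $EE^T=P$ is a \emph{central group frame} (cf.\ \cite{VW}). Its \emph{arithmetic redundancy} is
\[
\lQ:=\min_{O}\frac{|O|}{|O\cap S|},
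\]
where $O$ ranges over the Galois orbits that meet $S$.
\end{definition}

A matrix that commutes with the translations has constant diagonal. In particular, $\|e_j\|_2^2=k/m$ for all $j$. A subspace is \emph{rational} if it is spanned by integer vectors. The following lemma is the only place where Galois theory enters the upper bounds.

\begin{lemma}\label{lem:galois}
If $U\subset\R^\Gamma$ is rational and translation invariant, then $PU\subset U$ and $\dim PU\le\dim U/\lQ$. In particular, $k\le m/\lQ$.
\end{lemma}

\begin{proof}
Each $P_\chi$ is a combination of translations, so the complexification of $U$ is the direct sum of its images under the $P_\chi$. The dimension of such an image is the rank of $P_\chi N$, where the columns of $N$ form an integer basis of $U$. Applying a field automorphism to all entries of a matrix preserves its rank. Hence this dimension is constant on each Galois orbit.
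\end{proof}

For $\Gamma=\Z_m$, the characters correspond to frequencies, and the orbits consist of the $\varphi(d)$ frequencies of order $d$. We record three examples.
\begin{enumerate}[(i)]
\item If $m$ is prime and $0\notin S$, then $\lQ=(m-1)/k$.
\item Let $S=\{\pm1,\dots,\pm k/2\}$ with $k<m$. Frequencies of order $d$ are multiples of $m/d$, so $k_d\le kd/m$. Hence $\lQ\ge\lambda\varphi(m)/m$, which is at least $\lambda/\log m$ for large $m$.
\item Let $\Gamma=\Z_n^d$ with $n$ prime, and let $S$ consist of the nonzero frequencies in $[-N,N]^d$, where $2N<n$. An orbit is a line without the origin. It meets $S$ in at most $2N$ points, with equality for the axes. Hence $\lQ=(n-1)/(2N)$, which is of order $\lambda^{1/d}$.
\end{enumerate}
By (i) and (ii), Theorem~\ref{thm:I} follows from Theorem~\ref{thm:II}.

\subsection{A lower bound}

\begin{proposition}\label{prop:lower}
Every central group frame satisfies
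\[
\D_L(E)\ge\mu\,(2Lm^{3/2})^{-\lQ}.
\]
The bound holds even if $y$ is restricted to the range of $E$.
\end{proposition}

\begin{proof}
Let $O$ be an orbit attaining $\lQ$, and let $d$ be the rank of $P_O=\sum_{\chi\in O}P_\chi$. The entries of $mP_O$ are Galois invariant algebraic integers, so they lie in $\Z$. For $q\in\A_L^\Gamma$, the vector $m(L-1)P_Oq$ therefore has integer entries of modulus at most $(L-1)m^{3/2}$. It is determined by $d$ fixed coordinates. So $P_Oq$ takes at most $(2Lm^{3/2})^d$ values.

The projection $PP_O$ has rank $d/\lQ$. If $y$ lies in its range, then
\[
\|E^T(y-q)\|_2\ge\|y-PP_Oq\|_2 .
\]
Hence the ball of radius $\mu$ in this range is covered by $(2Lm^{3/2})^d$ balls of radius $\D_L(E)$. Comparing volumes gives the claim.
\end{proof}

\section{Lattices and probabilistic tools}\label{sec:tools}

Let $R$ be a finite set, and equip $\R^R$ with a Euclidean norm. The \emph{degree} of a rational subspace $V$ is
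\[
\deg V:=-\log\covol(V\cap\Z^R),\qquad \deg\{0\}:=0 .
\]
Only finitely many $V$ have degree above a given number, and
\begin{equation}\label{eq:super}
\deg(V+V')+\deg(V\cap V')\ge\deg V+\deg V' ;
\end{equation}
see \cite{Stu,Gra}. If $V'\subset V$, then the covolume of $V\cap\Z^R$ is the covolume of $V'\cap\Z^R$ times that of the quotient lattice in the quotient norm. For $u\in\R$ we put
\[
\Phi_u:=\max_V\,(\deg V-u\dim V)\ \ge 0 .
\]
By \eqref{eq:super}, a sum of maximizers is a maximizer. So there is a unique largest maximizer, which we denote by $V_u$. It is invariant under every linear isometry that maps $\Z^R$ onto itself.

\begin{lemma}\label{lem:filtration}
The subspaces $V_u$ have the following properties.
\begin{enumerate}[(i)]
\item If $V$ is a rational subspace of the $n$-fold orthogonal sum $V_u^n$, then
\[
n\deg V_u-\deg V\ge u\,(n\dim V_u-\dim V).
\]
\item If $\eta>0$ and a rational subspace $V\subset \R^R$ does not contain $V_{u+\eta}$, then $\deg V-u\dim V\le\Phi_u-\eta$.
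\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$, (i) is the maximality of $V_u$. In general, let $V^{(i)}$ consist of the points of $V$ whose components $i+1,\dots,n$ vanish, and let $W_i\subset V_u$ be the set of their $i$th components. The natural isomorphism $V^{(i)}/V^{(i-1)}\to W_i$ does not increase norms and sends lattice points to lattice points. Hence $\deg V\le\sum_i\deg W_i$ and $\dim V=\sum_i\dim W_i$. Now apply the case $n=1$ to each $W_i$.

For (ii), write $W=V_{u+\eta}$ and $s=\dim W-\dim(V\cap W)\ge1$. By \eqref{eq:super} and (i), $\deg(V+W)\ge\deg V+(u+\eta)s$. Since $\dim(V+W)=\dim V+s$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $Y\succeq0$, and give $\R^R$ the quadratic form $f^T(I+Y)^{-1}f$. Then every rational subspace $V$ satisfies
\[
\deg V\le\tfrac12\log\det(I+Y)\qquad\text{and}\qquad\deg V\le\tfrac12\dim V\cdot\max_jY_{jj}.
\]
\end{lemma}

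\begin{proof}
Choose a set $X$ of $\dim V$ coordinates such that restriction to $X$ is a bijection from $V$ to $\R^X$. It maps $V\cap\Z^R$ into $\Z^X$, and
\[
f^T(I+Y)^{-1}f\ge f_X^T(I+Y_{XX})^{-1}f_X .
\]
Thus $\deg V\le\frac12\log\det(I+Y_{XX})$. The two bounds follow by eigenvalue interlacing and by Hadamard's inequality.
\end{proof}

The following theorem converts bounds on degrees into bounds on the number of lattice points.

\begin{theorem}[Reverse Minkowski theorem \cite{RS}]\label{thm:RS}
Let $\mathcal{L}\subset\R^n$ be a lattice all of whose sublattices have covolume at least $1$, and let $t=10(\log n+2)$. Then $\sum_{f\in\mathcal L}e^{-\pi t^2\|f\|_2^2}\le3/2$.
\end{theorem}

Besides Hoeffding's inequality, we use three further standard facts.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem} \cite{Pre}. Marginals of log-concave functions are log-concave.
\item \emph{The dual Sudakov inequality} \cite[Section 3.3]{LT}. For any norm $\|\cdot\|$ on $\R^k$, the Euclidean ball of radius $r$ is covered by at most $\exp(C_1r^2(\E\|g\|)^2/\theta^2)$ balls of $\|\cdot\|$-radius $\theta$. Here $g$ is a standard Gaussian vector.
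\item \emph{The matrix Chernoff bound} \cite{Tro}. Let $X_j$ be independent $k\times k$ matrices with $0\preceq X_j\preceq bI$ and $\E\sum_jX_j=aI$. Then $\sum_jX_j\succeq\frac a2I$ with probability at least $1-ke^{-a/(8b)}$.
\end{itemize}

\section{Main results}\label{sec:main}

Throughout this section, $E$ is a central group frame. We write $E_R$ for its submatrix with rows in $R\subset\Gamma$.

\subsection{Estimates of covolumes}
We begin with the whole frame. The matrix $Y$ in the next lemma is an additional freedom that we will adapt to a hypothetical obstruction.

\begin{lemma}\label{lem:stable}
Let $b>0$, and let $Y\succeq0$ commute with the translations and have diagonal entries $\delta$. Give $\R^\Gamma$ the quadratic form $f^T(I+bP+Y)^{-1}f$. Then every rational subspace $V$ satisfies
\[
\deg V\le\Big(\frac{\log(1+b)}{2\lQ}+\frac\delta2\Big)\dim V .
\]
\end{lemma}

\begin{proof}
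Let $u$ be the number in parentheses. The translations are isometries of the lattice, so $U=V_u$ is translation invariant. It suffices to prove the inequality for $U$.

Since $P$ is a combination of translations, it commutes with $Y$. Therefore
\[
(I+bP+Y)^{-1}\succeq(I+bP)^{-1/2}(I+Y)^{-1}(I+bP)^{-1/2}.
\]
By Lemma~\ref{lem:galois}, the operator $(I+bP)^{-1/2}$ maps $U$ onto itself with determinant at least $(1+b)^{-\dim U/(2\lQ)}$. Lemma~\ref{lem:minor} bounds the degree of $U$ for the form $(I+Y)^{-1}$ by $\frac\delta2\dim U$. Together these give the claim.
\end{proof}

From here to the end of Section~\ref{sec:onebit}, we write $\ell=\log m$, assume that $\lQ\ge\ell^{28}$, and take $m$ sufficiently large. All asymptotic notation refers to $m\to\infty$ and is uniform in the frame. We fix the parameters
\begin{gather*}
\varepsilon=\exp(-2\lQ/\ell^{26}),\qquad K=\lceil\ell^{3.1}\rceil,\qquad p=\ell^{-4.2},\qquad B=\ell^{6.3},\\
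u_0=1+\tfrac12\log(1+6\ell),\qquad\kappa=\frac{\log(1+m^2/\varepsilon^2)}{2\lQ}.
\end{gather*}
Then $u_0\ge2$, and by Lemma~\ref{lem:galois},
\begin{equation}\label{eq:par}
\kappa\le3\ell^{-26},\qquad k/m\le\ell^{-28},\qquad k\log(1+m^2/\varepsilon^2)\le2\kappa m .
\end{equation}

Let $A=E/\varepsilon$, with rows $a_j$. For $R\subset\Gamma$ we equip $\R^R$ with the norm
\[
|f|_R^2:=\min_{\xi\in\R^k}\big(\|f-A_R\xi\|_2^2+\|\xi\|_2^2\big)=f^T(I+A_RA_R^T)^{-1}f .
\]
The minimizer $\xi_R(f)$ is linear in $f$. We write $\Phi_u(R)$ and $V_u(R)$ for the objects of Section~\ref{sec:tools} in this norm. For $j\notin R$, completing the square gives
\begin{equation}\label{eq:add}
|(f,f_j)|_{R\cup\{j\}}^2=|f|_R^2+\frac{\big(f_j-\langle a_j,\xi_R(f)\rangle\big)^2}{\sigma_j^2},
\end{equation}
where $\sigma_j^2=1+a_j^T(I+A_R^TA_R)^{-1}a_j$.

For a rational subspace $V\subset\R^R$ and $j\notin R$, define
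\[
w_j(V):=\min_{z}\ \max_{f\in V,\ |f|_R\le1}\big(z(f)-\langle a_j,\xi_R(f)\rangle\big)^2 ,
\]
where $z$ ranges over the linear functionals on $V$ that take integer values on $V\cap\Z^R$. This is the cost of extending the lattice $V\cap\Z^R$ to the coordinate $j$. The next proposition shows that if the lattice is too dense, then this cost is substantial at many coordinates.

\begin{proposition}\label{prop:key}
Let $R\subset\Gamma$, $u\ge u_0$ and $V=V_u(R)$. Then
\[
\Omega:=\sum_{j\notin R}\min\{w_j(V),1\}\ \ge\ B\deg V .
\]
\end{proposition}

\begin{proof}
Suppose that $\Omega<B\deg V$. Then $d:=\dim V\ge1$. Put
\[
\Lambda=V\cap\Z^R,\qquad s=\frac{\deg V}{d}\ge u_0,\qquad\beta=1+\frac\Omega d\le2Bs .
\]
Adjoints and norms of linear maps on $V$ refer to $|\cdot|_R$. We will extend $\Lambda$ to most of $\Gamma$ and show that its translates span a space of large dimension. The resulting lattice will be denser than a matrix of rank $k$ permits.

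\medskip\noindent\emph{Step 1: extension.}
Let $N=\{j\notin R:w_j(V)>1\}$, so that $d+|N|\le\beta d$. Define a linear map $z:V\to\R^\Gamma$ as follows. On $R$, put $z_j(f)=f_j$. On $N$, put $z_j=0$. For all other $j$, let $z_j$ attain the minimum in $w_j(V)$. Then $z$ is injective and $z(\Lambda)\subset\Z^\Gamma$.

Write $\xi=\xi_R$, and let $t(f)$ equal $z(f)-A\xi(f)$ off $N$ and zero on $N$. The map $\xi$ and each coordinate functional $t_j$ have norm at most $1$. The map $\Theta f=(t(f),\xi(f))$ satisfies
\begin{equation}\label{eq:HS}
\tr\Theta^*\Theta=d+\sum_{j\notin R\cup N}w_j(V)\le\beta d .
\end{equation}
On $R$ we have $t(f)=(I+A_RA_R^T)^{-1}f$, so $T:=t(V)$ has dimension $d$. Writing $P_T$ for the orthogonal projection onto $T$, put
\[
\Pi=\frac1m\sum_{g\in\Gamma}\tau_gP_T\tau_g^{-1},\qquad\gamma=\frac{m}{\beta d},
\]
and
\[
\nu=\tr\big((I+\gamma\Pi)^{-1}P_T\big)=\tr\big((I+\gamma\Pi)^{-1}\Pi\big)\le d .
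\]

\medskip\noindent\emph{Step 2: bounds on $\beta$ and $\nu$.}
Apply Lemma~\ref{lem:stable} with $b=m^2/\varepsilon^2$ and $Y=\gamma\Pi$, whose diagonal entries are $1/\beta$. Let $Q$ be the quadratic form of that lemma. The lattice $z(\Lambda)+\Z^N$ has rank at most $\beta d$, so its $Q$-covolume is at least $e^{-(\kappa\beta+1/2)d}$.

We now bound this covolume from above. The coordinate vectors have $Q$-length at most $1$, and $z(f)$ agrees with $t(f)+A\xi(f)$ modulo $\R^N$. Since $bP=(mA)(mA)^T$,
\[
Q(t+A\xi)\le t^T(I+\gamma\Pi)^{-1}t+m^{-2}\|\xi\|_2^2 .
\]
Let $\Xi$ be the block diagonal matrix of the form on the right. Then the covolume is at most $e^{-sd}\det(\Theta^*\Xi\,\Theta)^{1/2}$.

This determinant is $\det\Theta^*\Theta$ times the determinant of the compression of $\Xi$ to the range of $\Theta$. That range is a $d$-dimensional subspace of $T\oplus\R^k$, so the compression has trace at most $\nu+dm^{-2}$. Using \eqref{eq:HS} and the inequality of arithmetic and geometric means, we obtain
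\begin{equation}\label{eq:star}
s\le\kappa\beta+\frac12+\frac12\log\Big(\beta\Big(\frac\nu d+\frac1{m^2}\Big)\Big).
\end{equation}

Since $\beta\le2Bs$ and $\kappa B\le1/4$, this gives $s\le1+\log(4Bs)$. Hence $s=O(\log B)$ and $\beta\le\ell^{6.4}$. Now $\kappa\beta\le1/2$ and $s\ge2$, so \eqref{eq:star} also gives $\beta(\nu/d+m^{-2})\ge e^2$. In summary,
\begin{equation}\label{eq:betanu}
\beta\le\ell^{6.4},\qquad\nu\ge d/\beta .
\end{equation}

\medskip\noindent\emph{Step 3: random translates.}
Let $n=\lceil m/(4\beta^3d)\rceil$, and let $g_1,\dots,g_n$ be independent and uniform in $\Gamma$. Put $U_0=\{0\}$ and $U_i=U_{i-1}+\tau_{g_i}(T\oplus\R^N)$. For $i\le n$ we have $\dim U_{i-1}\le(n-1)\beta d\le m/(4\beta^2)$.

The dimension of the intersection of two subspaces is at most the trace of the product of their projections. Also, $T$ is orthogonal to $\R^N$. So, conditionally on $U=U_{i-1}$,
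\[
\E\dim\big(U\cap\tau_{g_i}(T\oplus\R^N)\big)\le\tr(P_U\Pi)+\frac{|N|}{m}\dim U .
\]
The matrix $\Pi$ is the sum of $(I+\gamma\Pi)^{-1}\Pi$, which has norm at most $1/\gamma$, and a positive semidefinite matrix of trace $d-\nu$. By \eqref{eq:betanu}, the right side is therefore at most
\[
d-\nu+\frac{2\beta d}{m}\dim U\le d-\frac{d}{2\beta}.
\]
Summing over $i$, we get
\begin{equation}\label{eq:growth}
\E\big(\dim U_n-n|N|\big)\ge\frac{nd}{2\beta}\ge\frac{m}{8\beta^4}.
\end{equation}

For each $j\in\Gamma$, let $L_j=\sum_i\|t_{g_i^{-1}j}\|^2$. This is a sum of $n$ independent variables with values in $[0,1]$. By \eqref{eq:HS}, its mean is at most $(n-1)\beta d/m+1\le2$. Hence $\E e^{L_j}\le e^{2(e-1)}\le32$, and $\max_jL_j\le3\ell$ outside an event of probability $32/m^2$. The variable in \eqref{eq:growth} never exceeds $m$. So we can fix $g_1,\dots,g_n$ with
\begin{equation}\label{eq:fixed}
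\max_jL_j\le3\ell,\qquad\dim U_n-n|N|\ge\frac{m}{9\beta^4}.
\end{equation}

\medskip\noindent\emph{Step 4: a determinant.}
For $(f^1,\dots,f^n)$ in the orthogonal sum $V^n$, define linear maps $z',t',\xi'$ by
\[
z'=\sum_i\tau_{g_i}z(f^i),\qquad t'=\sum_i\tau_{g_i}t(f^i),\qquad A\xi'=\sum_i\tau_{g_i}A\xi(f^i).
\]
The last definition makes sense because the range of $A$ is translation invariant, and $\xi'$ has norm at most $\sqrt n$. Off the set $N'=\bigcup_ig_iN$ we have $z'=t'+A\xi'$.

The rows of $t'$ outside $N'$ have rank $\dim U_n-|N'|$. By \eqref{eq:par}, \eqref{eq:betanu} and \eqref{eq:fixed}, the rows of $z'$ outside $N'$ therefore have rank
\begin{equation}\label{eq:rank}
r\ge\frac m{9\beta^4}-k\ge\frac{m}{10\,\ell^{25.6}} .
\end{equation}
Choose a set $X$ of $r$ independent rows among them. The map $z'_X:V^n\to\R^X$ sends $\Lambda^n$ onto a full-rank sublattice of $\Z^X$, whose covolume is at least $1$. Its kernel is rational. By Lemma~\ref{lem:filtration}(i), the quotient of $\Lambda^n$ by the kernel has covolume at most $e^{-u_0r}$. Hence
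\[
e^{2u_0r}\le\det\big(z'_X(z'_X)^*\big).
\]

On the other hand, $z'_X(z'_X)^*\preceq2t'_X(t'_X)^*+2nA_XA_X^T$, and the diagonal entries of $t'_X(t'_X)^*$ are the numbers $L_j$. For $Y_1,Y_2\succeq0$ one has $\det(I+Y_1+Y_2)\le\det(I+Y_1)\det(I+Y_2)$. With Hadamard's inequality and \eqref{eq:par}, this gives
\[
\det\big(z'_X(z'_X)^*\big)\le(1+6\ell)^r(1+2n/\varepsilon^2)^k\le(1+6\ell)^re^{2\kappa m}.
\]
By the choice of $u_0$, we conclude that $r\le\kappa m\le3m/\ell^{26}$. This contradicts \eqref{eq:rank}.
\end{proof}

\subsection{Random subframes}

\begin{definition}
A set $R\subset\Gamma$ is \emph{admissible} if
\begin{equation}\label{eq:spectral}
E_R^TE_R\succeq\frac p8\,I
\end{equation}
and $\Phi_{u_0+1}(R)=0$.
\end{definition}

We first determine the effect of adding one coordinate.

\begin{lemma}\label{lem:drop}
Let $R$ satisfy \eqref{eq:spectral}. Let $j\notin R$, $u\ge u_0$ and $0<\eta\le1/5$. Then
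\[
\Delta:=\Phi_u(R)-\Phi_u(R\cup\{j\})\ge\eta\min\big\{w_j(V_{u+\eta}(R)),1\big\}.
\]
In particular, every superset of an admissible set is admissible.
\end{lemma}

\begin{proof}
By \eqref{eq:spectral}, $\sigma_j^2\le1+8k/(pm)\le2$. Let $V'=V_u(R\cup\{j\})$, and let $V\subset\R^R$ be its image under restriction to $R$.

Suppose first that $V'$ contains the $j$th coordinate vector. Then \eqref{eq:add} gives $\deg V'=\deg V+\log\sigma_j$, and $\dim V'=\dim V+1$. So $\Delta\ge u-\log\sigma_j\ge1$.

Otherwise $V'$ is the graph of a linear functional $z$ on $V$. Its integer points project onto a sublattice of $V\cap\Z^R$ of some index $\iota\ge1$. Let $w$ be the squared norm of the functional $z-\langle a_j,\xi_R(\cdot)\rangle$ on $V$. By \eqref{eq:add},
\[
\Delta=\big(\Phi_u(R)-\deg V+u\dim V\big)+\log\iota+\tfrac12\log(1+w/\sigma_j^2).
\]
All three terms are nonnegative, and we may assume that $\Delta<\eta$. Then $\iota=1$, so $z$ takes integer values on $V\cap\Z^R$. Moreover, $V\supset V_{u+\eta}(R)$ by Lemma~\ref{lem:filtration}(ii). Hence $w\ge w_j(V_{u+\eta}(R))$. The claim follows from $\frac12\log(1+w/2)\ge\frac15\min\{w,1\}$.
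\end{proof}

\begin{proposition}\label{prop:random}
Let $R$ contain each element of $\Gamma$ independently with probability $p$. Then $R$ is admissible with probability at least $1-m^{-2}$.
\end{proposition}

\begin{proof}
Give each $j\in\Gamma$ an independent exponential clock of rate $1$, and let $R_s$ be the set of indices whose clocks have rung by time $s$. The set $R_p$ contains each index with probability $1-e^{-p}\le p$. By Lemma~\ref{lem:drop}, it suffices to prove the claim for $R_p$.

The set $R_{p/2}$ contains each index with probability at least $p/4$. By the matrix Chernoff bound, it satisfies \eqref{eq:spectral} outside an event of probability $ke^{-pm/(32k)}\le m^{-3}$. We condition on such a set $R_{p/2}$. From then on, $\Phi_u(R_s)$ is nonincreasing in $s$ for every $u\ge u_0$.

Let $n=\lceil4\ell\rceil$ and $\eta=1/(n+1)$. We have $\deg V_{u+\eta}\ge\Phi_{u+\eta}$, so Lemma~\ref{lem:drop} and Proposition~\ref{prop:key} give
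\[
-\frac{d}{ds}\,\E\,\Phi_u(R_s)=\E\sum_{j\notin R_s}\big(\Phi_u(R_s)-\Phi_u(R_s\cup\{j\})\big)\ge\eta B\,\E\,\Phi_{u+\eta}(R_s).
\]
Integrating over an interval of length $h=e/(\eta B)$, we obtain
\[
\E\,\Phi_{u+\eta}(R_{s+h})\le e^{-1}\,\E\,\Phi_u(R_s).
\]

By Lemma~\ref{lem:minor} and \eqref{eq:par}, $\Phi_{u_0}(R_{p/2})\le\kappa m\le m$. Since $nh=O(\ell^{-4.3})\le p/2$, we can apply the last inequality $n$ times, and so
\[
\E\,\Phi_{u_0+n\eta}(R_p)\le me^{-n}\le m^{-3}.
\]
Thus $\Phi_{u_0+n\eta}(R_p)<\eta$ outside an event of probability $(n+1)m^{-3}$. Raising $u$ by $\eta$ lowers $\deg V-u\dim V$ by at least $\eta$ for every $V\ne\{0\}$. Hence $\Phi_{u_0+1}(R_p)=0$ in this case.
\end{proof}

Put $\rho=e^{u_0+1}=O(\sqrt\ell)$. If $R$ is admissible, then all sublattices of $\rho\Z^R$ have covolume at least $1$ in the norm $|\cdot|_R$. Hence
\begin{equation}\label{eq:min}
|f|_R\ge1/\rho\qquad\text{for all }f\in\Z^R\setminus\{0\},
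\end{equation}
and Theorem~\ref{thm:RS} gives
\begin{equation}\label{eq:count}
\#\{f\in\Z^R:|f|_R^2\le M\}\le\tfrac32\exp(C_2\ell^3M)\qquad\text{for all }M\ge0 .
\end{equation}

\subsection{Signed sums near the origin}
For very small targets, the central part of the Fourier inversion integral has a positive integrand. Log-concavity lets us compare all other parts with it directly. We therefore need no local central limit theorem, and $k$ may be almost as large as $m$.

\begin{proposition}\label{prop:signs}
Let $H\subset\Gamma$ contain $K$ disjoint admissible sets. For every $v\in\R^k$ with $\|v\|_2\le1/m$, there is $q\in\{\pm1\}^H$ such that
\[
\|E_H^Tq-v\|_2\le m\varepsilon .
\]
\end{proposition}

\begin{proof}
Let $q$ be uniform on $\{\pm1\}^H$. Fourier inversion for the Gaussian gives
\begin{equation}\label{eq:inversion}
\E\exp\Big(-\frac{\|E_H^Tq-v\|_2^2}{2K\varepsilon^2}\Big)=\Big(\frac{\pi K}{2}\Big)^{k/2}\mathcal I ,
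\end{equation}
where
\[
\mathcal I=\int_{\R^k}G(\xi)\cos\frac{\pi\langle\xi,v\rangle}{\varepsilon}\,d\xi,\qquad G(\xi)=e^{-\pi^2K\|\xi\|_2^2/2}\prod_{j\in H}\cos\pi\langle a_j,\xi\rangle .
\]
For $f\in\Z^H$, define
\[
\mathcal C_f=\{\xi:\|A_H\xi-f\|_\infty\le\tfrac12\},\qquad Q_f(\xi)=K\|\xi\|_2^2+\|A_H\xi-f\|_2^2 .
\]
The sets $\mathcal C_f$ are compact and convex, and they tile $\R^k$ up to null sets. If $\mathcal C_f$ is nonempty, let $M_f$ be the minimum of $Q_f$ on it, attained at $\xi_f$. Otherwise put $M_f=\infty$.

\medskip\noindent\emph{Step 1: the central cell.}
On $\mathcal C_0$ we have $G\ge0$, and $\|\xi\|_2/\varepsilon\le\sqrt{2m/p}$ by \eqref{eq:spectral}. The factor $\cos(\pi\langle\xi,v\rangle/\varepsilon)$ is therefore at least $1/2$ there. So $\mathcal C_0$ contributes at least $\mathcal I_0/2$ to $\mathcal I$, where $\mathcal I_0=\int_{\mathcal C_0}G$. The cube $[0,\varepsilon/m^2]^k$ lies in $\mathcal C_0$, and $G\ge1/2$ on it. By \eqref{eq:par},
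\begin{equation}\label{eq:I0}
\mathcal I_0\ge\tfrac12(\varepsilon/m^2)^k\ge\tfrac12e^{-2\kappa m}.
\end{equation}

\medskip\noindent\emph{Step 2: the other cells.}
Let $\psi(x)=e^{\pi^2x^2/2}\cos\pi x$ for $|x|\le1/2$, and $\psi(x)=0$ otherwise. This function is even. It is log-concave because $(\log\cos\pi x)''\le-\pi^2$. Put $\Psi(t)=\prod_{j\in H}\psi(t_j)$. On $\mathcal C_f$ we have
\[
|G(\xi)|=e^{-\pi^2Q_f(\xi)/2}\,\Psi(A_H\xi-f).
\]
Since $\xi_f$ minimizes $Q_f$ on this convex set, $Q_f(\xi)\ge M_f+Q_0(\xi-\xi_f)$ there. Hence
\[
\int_{\mathcal C_f}|G|\le e^{-\pi^2M_f/2}\,F(A_H\xi_f-f),\qquad F(t):=\int_{\R^k}e^{-\pi^2Q_0(\zeta)/2}\,\Psi(A_H\zeta+t)\,d\zeta .
\]
The function $F$ is even, and it is log-concave by Pr\'ekopa's theorem. So $F(t)\le F(0)=\mathcal I_0$, and
\begin{equation}\label{eq:cell}
\int_{\mathcal C_f}|G|\le e^{-\pi^2M_f/2}\,\mathcal I_0 .
\end{equation}

\medskip\noindent\emph{Step 3: counting the cells.}
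Suppose that $M_f\le M$. One of the $K$ admissible sets, say $R$, then satisfies $\|A_R\xi_f-f_R\|_2^2+\|\xi_f\|_2^2\le M/K$. With $\zeta=\xi_f-\xi_R(f_R)$, the left side equals $|f_R|_R^2+\|A_R\zeta\|_2^2+\|\zeta\|_2^2$. By \eqref{eq:spectral},
\begin{equation}\label{eq:near}
|f_R|_R^2\le\frac MK,\qquad\frac{\|\xi_f-\xi_R(f_R)\|_2^2}{\varepsilon^2}\le\frac{8M}{pK}.
\end{equation}

Let $M_*=K/\rho^2$, which is of order $\ell^{2.1}$. If $M_f<M_*$, then $f_R=0$ by \eqref{eq:min}. Then \eqref{eq:near} gives $\|A_H\xi_f\|_\infty^2\le8k/(pm)<1/4$, so $f=0$. Thus $M_f\ge M_*$ for all $f\ne0$.

Now let $M\ge M_*$. By \eqref{eq:count}, the number of pairs $(R,f_R)$ that can occur in \eqref{eq:near} is at most
\[
\tfrac32K\exp(C_2\ell^3M/K)=e^{o(M)}.
\]
For each pair, \eqref{eq:near} confines $\xi_f$ to a Euclidean ball. We cover this ball by sets of diameter $1/20$ in the norm $\|A_H\xi\|_\infty$. For a standard Gaussian vector $g$, we have $\E\|E_Hg\|_\infty=O(\sqrt{k\ell/m})$. By the dual Sudakov inequality, the number of sets needed is at most
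\[
\exp\Big(O\Big(\frac{Mk\ell}{pKm}\Big)\Big)=e^{o(M)}.
\]

Suppose that $\xi_f$ and $\xi_{f'}$ lie in the same set. Then $f'_j$ can differ from $f_j$ only if $|\langle a_j,\xi_f\rangle-f_j|\ge0.45$, and in that case it has just one other possible value. There are at most $M/0.45^2$ such indices. So each set accounts for at most $2^{M/0.45^2}\le e^{3.5M}$ vectors $f$ with $M_f\le M$. Altogether,
\[
\#\{f\in\Z^H:M_f\le M\}\le e^{4M}\qquad\text{for }M\ge M_* .
\]

Since $\pi^2/2>4$ and $M_*\to\infty$, it follows that $\sum_{f\ne0}e^{-\pi^2M_f/2}\le1/4$. By Step 1 and \eqref{eq:cell}, $\mathcal I\ge\mathcal I_0/4$. By \eqref{eq:I0}, the expectation in \eqref{eq:inversion} is then at least $e^{-m}$. Hence some $q$ satisfies $\|E_H^Tq-v\|_2^2\le2Km\varepsilon^2\le m^2\varepsilon^2$.
\end{proof}

\subsection{Near-exponential accuracy with one bit}\label{sec:onebit}

\begin{theorem}\label{thm:main}
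For every $\mu\in(0,1)$ there is $m_0(\mu)$ with the following property. Let $E$ be a central group frame with $m\ge m_0(\mu)$ and $\lQ\ge\log^{28}m$. Then for every $y\in[-\mu,\mu]^\Gamma$ there is $q\in\{\pm1\}^\Gamma$ such that
\[
\|E^T(y-q)\|_2\le\exp\big(-\lQ/\log^{26}m\big).
\]
\end{theorem}

\begin{proof}
Let $J=\lceil2\log_2m\rceil$. Consider the nested grids
\[
G_i=(1+2^{1-i}\Z)\cap[-1,1],\qquad0\le i\le J ,
\]
so that $G_0=\{\pm1\}$. If $x\in G_i\setminus G_{i-1}$, then both $x+2^{1-i}$ and $x-2^{1-i}$ lie in $G_{i-1}$. Put $c_0=0$, and choose $c_i\in G_i\setminus G_{i-1}$ for $1\le i\le J$.

We will round from each grid to the next coarser one. To apply Proposition~\ref{prop:signs} at stage $i$, we need the set of coordinates being rounded to contain $K$ admissible sets. We arrange this by planting the value $c_i$ in advance.

\medskip\noindent\emph{Step 1: planting.}
Consider the labels $*$ and $(i,l)$, where $0\le i\le J$ and $1\le l\le K$. Independently for each $j\in\Gamma$, assign at most one label, each with probability $p$. This is possible because $((J+1)K+1)p=o(1)$. Let $R$ be the set with label $*$, and let $H_i$ be the union over $l$ of the sets with label $(i,l)$. By Proposition~\ref{prop:random}, all label classes are admissible with probability $1-o(1)$.

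Define $x\in\R^\Gamma$ by $x_j=y_j$ on $R$, by $x_j=c_i$ on $H_i$, and by $x_j=y_j'$ on the unlabeled indices. Here $y'_j$ is the constant for which $\E(x_j\mid j\notin R)=y_j$. Since $y'_j=y_j+o(1)$, we have $x\in[-1,1]^\Gamma$.

Condition on an admissible $R$. The entries of $y-x$ are then independent and have mean zero. Put
\[
h=E_R(E_R^TE_R)^{-1}E^T(y-x)\in\R^R .
\]
By \eqref{eq:spectral}, each $h_j$ is the inner product of $y-x$ with a fixed vector of squared length at most $64k/(p^2m)$. Hoeffding's inequality gives
\[
\P\big(\|h\|_\infty>1-\mu\big)\le2m\exp\Big(-\frac{(1-\mu)^2p^2m}{128k}\Big)=o(1).
\]
Fix an outcome in which all label classes are admissible and $\|h\|_\infty\le1-\mu$, and add $h$ to $x$ on $R$. We now have
\[
x\in[-1,1]^\Gamma,\qquad E^Tx=E^Ty,\qquad x=c_i\ \text{on }H_i\quad(0\le i\le J).
\]

\medskip\noindent\emph{Step 2: the finest grid.}
Round every entry of $x$ to a nearest point of $G_J$. The planted entries do not change, and $v=E^T(y-x)$ has norm at most $\sqrt m\,2^{-J}\le1/m$. Apply Proposition~\ref{prop:signs} to $H_0$ and $v$, and replace the zeros of $x$ on $H_0$ by the resulting signs. Now $x\in G_J^\Gamma$ and $\|E^T(y-x)\|_2\le m\varepsilon$.

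\medskip\noindent\emph{Step 3: the coarser grids.}
For $i=J,J-1,\dots,1$ in turn, let $H=\{j:x_j\notin G_{i-1}\}$. The entries on $H_i$ have not yet been changed, because $c_i\in G_i$. Hence $H\supset H_i$. Proposition~\ref{prop:signs} with $v=0$ gives $q'\in\{\pm1\}^H$ with $\|E_H^Tq'\|_2\le m\varepsilon$. Add $2^{1-i}q'$ to $x$ on $H$. This moves $x$ into $G_{i-1}^\Gamma$ and changes $E^Tx$ by at most $2^{1-i}m\varepsilon$.

At the end, $q:=x$ lies in $\{\pm1\}^\Gamma$, and
\[
\|E^T(y-q)\|_2\le3m\varepsilon\le\exp(-\lQ/\ell^{26}).\qedhere
\]
\end{proof}

\subsection{Exponential accuracy for finer alphabets}
With a few more bits per coefficient, subframes are not needed. Lemma~\ref{lem:stable} and Theorem~\ref{thm:RS} combine directly with the usual tail estimate for discrete Gaussians \cite{Ban}.

\begin{theorem}\label{thm:fine}
There is an absolute constant $C_3$ such that for every central group frame $E$ and every $L\ge2C_3(1-\mu)^{-1}\log^{3/2}m$,
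\[
\D_L(E)\le\sqrt{2k}\,\Big(\frac{C_3\log^{3/2}m}{(1-\mu)L}\Big)^{\lQ}.
\]
\end{theorem}

\begin{proof}
Put $\rho=(1-\mu)L/(C_3\log^{3/2}m)\ge2$ and $b=\rho^{2\lQ}-1$, and let $s=10(\log m+2)\rho$. By Lemma~\ref{lem:stable} with $Y=0$ and Theorem~\ref{thm:RS},
\[
\sum_{f\in\Z^\Gamma}\exp\big(-\pi s^2f^T(I+bP)^{-1}f\big)\le\frac32 .
\]
Write $\|x\|_*^2=x^T(I+bP)x$. By Poisson summation, the function
\[
c\mapsto\sum_{x\in\Z^\Gamma-c}e^{-\pi\|x\|_*^2/s^2}
\]
varies by at most a factor of $3$ on $\R^\Gamma$.

Let $\|y\|_\infty\le\mu$, let $\delta=2/(L-1)$, and put $c_j=(y_j+1)/\delta$. Draw $X$ from $\Z^\Gamma-c$ with probability proportional to $e^{-\pi\|X\|_*^2/s^2}$. Let $\theta$ be a linear functional with $|\theta(x)|\le\|x\|_*$, and let $r>0$. Completing the square gives $\E e^{2\pi r\theta(X)/s^2}\le3e^{\pi r^2/s^2}$. Hence
\[
\P(|\theta(X)|>r)\le6e^{-\pi r^2/s^2}.
\]

Apply this with $r=s\sqrt{\log(13m)/\pi}$ to the $m$ coordinates of $X$ and the $k$ coordinates of $\sqrt b\,E^TX$. With positive probability, all of them have modulus at most $r$. If $C_3$ is large enough, then $\delta r\le1-\mu$. In that case $q=y+\delta X$ belongs to $\A_L^\Gamma$, and
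\[
\|E^T(y-q)\|_2\le\sqrt{k/b}\le\sqrt{2k}\,\rho^{-\lQ}.\qedhere
\]
\end{proof}

\begin{remark}
Let $E$ be a harmonic frame with $m$ prime and any set of nonzero frequencies, and fix $\mu$. Theorem~\ref{thm:fine} and \eqref{eq:trivial} show that
\[
\log\frac1{\D_L(E)}=\frac{m-1}{k}\big(\log L-O(\log\log m)\big)+O\Big(\log 2k+\frac{\log L}{k}\Big).
\]
Apart from the last term, the canonical dual loses only $O(\log\log m)$ bits per coefficient against the bound \eqref{eq:trivial}, which holds for every decoder.
\end{remark}

\end{document}
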